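# Rigidity and asymptotic resolution of solitons in the integrable fractional coupled Hirota equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Ling and Zhang constructed the $n$-solitons of the integrable fractional coupled Hirota equation, proved that a two-soliton splits into two single solitons, and exhibited nondegenerate solitons. We study the Cauchy problem with any number of components. We give an explicit Lax pair and prove that every solution with simple eigenvalues and no spectral singularities splits into soliton clusters, also in the presence of radiation and of equal velocities. Our main result is a rigidity theorem with no counterpart at integer order: a solution that decays exponentially on one half-line at two different times is a multi-soliton. We determine the optimal decay condition. Every other exponentially localized pulse immediately develops an explicit algebraic tail. Finally, we classify the solitary waves and give an exact criterion for the double humps of the two-mode nondegenerate soliton.

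**Keywords:** fractional coupled Hirota equation, inverse scattering transform, unique continuation, soliton resolution, nondegenerate soliton.

## 1 Introduction

Ablowitz, Been and Carr [1] obtained integrable equations with Riesz fractional dispersion by taking fractional powers of a recursion operator $\mathcal L$. The construction has been carried over to higher-order and coupled models [2, 3, 4]. An, Ling and Zhang [5] introduced the fractional coupled Hirota (fcHirota) equation, which corresponds to
$$\mathcal F_h(\mathcal L)=(\tfrac12+\alpha\mathcal L)\mathcal L^2|\mathcal L^2|^{\epsilon},\qquad \alpha\in\mathbb R,\quad 0\le\epsilon<1 .$$
For two components they derived the $n$-soliton formula. They proved that a two-soliton with distinct velocities is asymptotically a sum of two solitons. They also found nondegenerate solitons, a notion developed for the Manakov system in [6, 7], and located a symmetric double-hump profile numerically.

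These works concentrate on reflectionless solutions. The time part of the Lax pair is not given in [5], and rapid spatial decay is assumed at all times. We treat $m$ components and nonzero reflection, keeping the spectral assumptions of [5]. The results are as follows.

* The Lax pair is explicit, and the Cauchy problem has a unique global solution (Proposition 1, Theorem 1).
* Every solution splits into clusters of solitons of equal velocity, up to a remainder that tends to zero uniformly in $x$ (Theorem 2). The theorem of [5] is the case $m=n=2$ with no radiation and distinct velocities.
* For $0<\epsilon<1$, the multi-solitons are characterized by one-sided decay at two times, under an optimal condition. They are also determined by data on one interval at one instant (Theorem 3). Other exponentially localized data produce algebraic tails (Theorem 4).
* Every solitary wave is a nondegenerate soliton with at most $m$ eigenvalues (Theorem 5). For two eigenvalues, the number of humps and the symmetric profiles are determined exactly (Theorem 6).

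For $\epsilon=\alpha=0$, soliton resolution with a rate, and for rougher data, is due to Huang, Ling and Su [8]; we do not improve that case. The collision formulas for pure vector solitons go back to [9, 10]. Our proof of Theorem 2 uses the triangular factorizations of Deift and Zhou [11] and, as in Do [12], real-variable estimates in place of contour deformation.

Zhang [13] used scattering data to prove two-time uniqueness for KdV. Decay obstructions and unique continuation for equations whose nonlocal term is linear appear in [14, 15]. Here the nonlocal term is nonlinear, and the decay hypothesis selects exactly the multi-solitons. Guo, Luo and Wei [16] classified the solutions of the stationary cubic Schrödinger system, and Lax [17] counted the maxima of the KdV two-soliton.

The paper is arranged as follows. Section 2 develops the inverse scattering transform (IST). Section 3 treats the asymptotics, the rigidity, the tails and the nondegenerate solitons. Section 4 concludes.

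## 2 The IST for the fcHirota equation

### 2.1 The direct scattering

Put
$$f(\lambda)=\mathcal F_h(2\lambda)=2\lambda^2(1+4\alpha\lambda)|2\lambda|^{2\epsilon},\qquad \theta(\lambda)=2\lambda x+f(\lambda)t .$$
Let $\mathcal X$ be the space of row vectors $\mathbf q:\mathbb R\to\mathbb C^m$ with $\partial_x^l\mathbf q\in L^1$ for all $l\ge0$. Let $\mathcal W$ be the algebra of Fourier transforms of $L^1$ functions; it contains $H^1(\mathbb R)$. Matrices are split into blocks of sizes $1$ and $m$, and $k$ denotes a real spectral parameter.

Up to a scalar factor, the scattering problem of [5] is
$$\Phi_x=U\Phi,\qquad U=-2i\lambda\Pi+U_0,\qquad \Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad U_0=\begin{pmatrix}0&\mathbf q\\-\mathbf q^\dagger&0\end{pmatrix}. \tag{2.1}$$
We recall the standard direct theory for $\mathbf q\in L^1$ (see [5, 18]). The Jost solutions are $\Phi^\pm=\Psi^\pm e^{-2i\lambda x\Pi}$, where $\Psi^\pm=(\psi_1^\pm,\psi_2^\pm)\to I$ as $x\to\pm\infty$. For real $\lambda$ they are unitary, and
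$$\Phi^-=\Phi^+S,\qquad S=\begin{pmatrix}s&\mathbf d\\ \mathbf r&D\end{pmatrix}.$$
The functions $\psi_1^-,\psi_2^+,s$ are analytic in $\mathbb C^+$, and $\psi_1^+,\psi_2^-,D$ are analytic in $\mathbb C^-$. The entries of $\Psi^\pm-I$ and $S-I$ lie in $\mathcal W$.

We call $\mathbf q$ **regular** if $s$ has no real zeros and its zeros $\lambda_j=a_j+ib_j\in\mathbb C^+$, $1\le j\le n$, are simple. There are then nonzero vectors $\gamma_j,\check\gamma_j\in\mathbb C^m$ with
$$\psi_1^-(\lambda_j)=e^{2i\lambda_jx}\psi_2^+(\lambda_j)\gamma_j,\qquad \psi_1^+(\bar\lambda_j)=e^{2i\bar\lambda_jx}\psi_2^-(\bar\lambda_j)\check\gamma_j. \tag{2.2}$$
Set $\rho=\mathbf r/s$ and $\mathbf c_j=\gamma_j/s'(\lambda_j)$. Let $P=(\psi_1^-,\psi_2^+)$, so that $\det P=s$. Define
$$M=P\,\mathrm{diag}(s^{-1},I)\ \text{ in }\mathbb C^+,\qquad M=\big(M(\bar\lambda)^{\dagger}\big)^{-1}=(\psi_1^+,\psi_2^-D^{-1})\ \text{ in }\mathbb C^- .$$
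On the real line and near $\lambda_j$, respectively,
$$M_+=M_-\begin{pmatrix}1+|\rho|^2&\rho^\dagger e^{-2ikx}\\ \rho e^{2ikx}&I\end{pmatrix},\qquad M=H_j\Big(I+\frac{N_j}{\lambda-\lambda_j}\Big),\quad N_j=\begin{pmatrix}0&0\\ \mathbf c_je^{2i\lambda_jx}&0\end{pmatrix}, \tag{2.3}$$
where $H_j$ is holomorphic and invertible. Comparing the residue of $M$ at $\bar\lambda_j$ with (2.2) gives
$$\operatorname{Res}_{\bar\lambda_j}D^{-1}=-\check\gamma_j\mathbf c_j^\dagger. \tag{2.4}$$
If $\mathbf q\in\mathcal X$, then $k^l\rho\in\mathcal W$ for all $l$. Moreover $P=I+P_1/\lambda+O(\lambda^{-2})$ and $\mathbf q=2i(P_1)_{12}$.

The reflected potential $\check{\mathbf q}(x)=-\mathbf q(-x)$ has scattering matrix $S(-k)^\dagger$, eigenvalues $-\bar\lambda_j$ and norming vectors $\check\gamma_j$. Since $S$ is unitary,
$$\check\rho(-k)=-D(k)^\dagger\rho(k)/\overline{s(k)},\qquad |\check\rho(-k)|=|\rho(k)|. \tag{2.5}$$

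### 2.2 The explicit form of the equation and its Lax pair

Let $\mathbf q\in\mathcal X$ be regular. The squared eigenfunctions are collected in $R=M\Pi M^{-1}$, which equals $\psi_1^-(\lambda)\psi_1^+(\bar\lambda)^\dagger/s(\lambda)$ in $\mathbb C^+$. Its jump across the real line is
$$\mathcal J=R_+-R_-=\Phi^+\begin{pmatrix}0&-\rho^\dagger\\ \rho&0\end{pmatrix}\Phi^{+\dagger}=\Phi^-\begin{pmatrix}0&\mathbf d/s\\-\mathbf d^\dagger/\bar s&0\end{pmatrix}\Phi^{-\dagger}. \tag{2.6}$$
Its residues at $\lambda_j$ and $\bar\lambda_j$ are $R_j=H_jN_jH_j^{-1}$ and $R_j^\dagger$. By (2.2) they decay as $|x|\to\infty$. For a function $g(z)$ of polynomial growth on $\mathbb R\cup\{\lambda_j,\bar\lambda_j\}$, put
$$\langle g\rangle=-\frac1{2\pi i}\int_{\mathbb R}g(k)\mathcal J(k)\,dk+\sum_j\big(g(\lambda_j)R_j+g(\bar\lambda_j)R_j^\dagger\big).$$
The Plemelj formula gives $R=\Pi+\langle(\lambda-z)^{-1}\rangle$. Letting $\lambda\to\infty$, we get $\langle1\rangle=\frac i2U_0$.

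Each of $\mathcal J(k),R_j,R_j^\dagger$ solves $X_x=[U(z),X]$ at its own spectral point $z$. Its off-diagonal part is therefore an eigenfunction of $\mathcal L$ with eigenvalue $2z$. Thus $\mathbf q=-2i\langle1\rangle_{12}$ is the expansion of $\mathbf q$ in squared eigenfunctions (cf. [19]), and the fcHirota equation is
$$\mathbf q_t=-2\langle f\rangle_{12},\qquad\text{equivalently}\qquad U_{0,t}=-2[\Pi,\langle f\rangle]. \tag{2.7}$$
Because $f$ is not holomorphic, the contour integrals in [5] need an interpretation. Formula (2.7) is the one that yields the time dependence and the solitons found there.

By a **solution** we mean a function $\mathbf q\in C^1(\mathbb R;\mathcal X)$ that is regular at each time and satisfies (2.7).

**Proposition 1.** *Let $g_\lambda(z)=(f(z)-f(\lambda))/(z-\lambda)$ for $z\ne\lambda$, and $g_\lambda(\lambda)=0$. Put*
$$V(\lambda)=-i\big(f(\lambda)\Pi+\langle g_\lambda\rangle\big).$$
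*Then (2.7) is equivalent to $U_t-V_x+[U,V]=0$. Moreover $V\to-if(\lambda)\Pi$ as $x\to\pm\infty$.*

*Proof.* Since $U(z)=U(\lambda)-2i(z-\lambda)\Pi$, we have for every $g$
$$\partial_x\langle g\rangle=[U(\lambda),\langle g\rangle]-2i[\Pi,\langle(z-\lambda)g\rangle]. \tag{2.8}$$
Take $g=g_\lambda$ and use $2i[\Pi,\langle1\rangle]=[U,\Pi]$. This gives $V_x-[U,V]=-2[\Pi,\langle f\rangle]$. The limits follow from the two expressions in (2.6), the Riemann–Lebesgue lemma and the decay of $R_j$. ∎

### 2.3 The inverse scattering

We use the following known result, stated in our notation.

**Proposition 2** (Demontis and van der Mee [20]; see also [18])**.** *The map $\mathbf q\mapsto(\rho,\{\lambda_j,\mathbf c_j\})$ is a bijection from the regular $L^1$ potentials onto the data with $\rho\in\mathcal W$, finitely many distinct $\lambda_j\in\mathbb C^+$, and $\mathbf c_j\neq0$. Its inverse is given by the Marchenko equation. For continuous $\Omega$ this reads*
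$$\mathbf q(x)^\dagger=-2\big[(I+\mathcal H_x\mathcal H_x^*)^{-1}\Omega(2x+\cdot)\big](0),\qquad \Omega(y)=\frac1{2\pi}\int\rho\, e^{iky}dk-i\sum_j\mathbf c_je^{i\lambda_jy}, \tag{2.9}$$
*where $\mathcal H_x:L^2(\mathbb R_+)\to L^2(\mathbb R_+;\mathbb C^m)$ has kernel $\Omega(2x+u+u')$.*

Put $\mu(x)=\int_{2x}^\infty|\Omega|$. When $\mu(x)\le\frac12$, we can expand (2.9) in a Neumann series with terms
$$-2(-1)^l\int_{\mathbb R_+^{2l}}\Omega(2x+u_1)\,\Omega^\dagger(2x+u_1+u_2)\cdots\Omega(2x+u_{2l})\,du. \tag{2.10}$$
Bounding the first factor by its supremum gives
$$|\mathbf q(x)^\dagger+2\Omega(2x)|\le C\mu(x)^2\sup_{y\ge2x}|\Omega(y)|. \tag{2.11}$$

**Theorem 1.** *A regular $L^1$ potential lies in $\mathcal X$ if and only if $k^l\rho\in\mathcal W$ for all $l$. Every regular $\mathbf q_0\in\mathcal X$ is the initial value of a unique solution. Along this solution $s$ is constant, and*
$$\mathbf r(k,t)=e^{itf(k)}\mathbf r(k,0),\qquad \gamma_j(t)=e^{itf(\lambda_j)}\gamma_j(0). \tag{2.12}$$

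*Proof.* **Uniqueness.** For a solution and real $\lambda$, Proposition 1 gives
$$S_t=\int\Phi^{+\dagger}U_t\Phi^-dx=\Big[\Phi^{+\dagger}V\Phi^-\Big]_{x=-\infty}^{x=+\infty}=-if[\Pi,S].$$
So $s$ is constant and $\mathbf r_t=if\mathbf r$.

At $\lambda_j$, the operator $\partial_t-V$ maps solutions of (2.1) to solutions of (2.1). Let $\phi=e^{-2i\lambda_jx}\psi_1^-$. The limits at $-\infty$ and at $+\infty$ give, respectively,
$$(\partial_t-V)\phi=if(\lambda_j)\phi,\qquad(\partial_t-V)\psi_2^+=0 .$$
With (2.2) this proves (2.12). Uniqueness follows from Proposition 2.

**Existence.** Start from data with $k^l\rho\in\mathcal W$ for all $l$. Multiply $\rho$ by $e^{itf}$ and $\mathbf c_j$ by $e^{itf(\lambda_j)}$. For large $N$, the map $t\mapsto(k+i)^{-N}e^{itf}$ is $C^1$ into $H^1\subset\mathcal W$. Hence $t\mapsto k^l\rho e^{itf}$ is $C^1$ into $\mathcal W$. Let $\mathbf q(t)$ be the potential given by Proposition 2.

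The operator inverted in (2.9) is at least $I$. So $\mathbf q$ is smooth in $x$, and all its $x$-derivatives are $C^1$ in $t$. In (2.10), the $2l+1$ arguments are a unimodular linear function of $(2x,u)$. For large $x_0$, the $L^1(x_0,\infty)$ norm of this term is therefore at most $\mu(x_0)^{2l+1}$. Applying Leibniz's rule to the series, we find that every $\partial_x^l\mathbf q$ is $C^1$ in $t$ with values in $L^1(x_0,\infty)$.

For the left half-line we show that $D$ is constant. The function $s$ is constant, because it is determined by its zeros and by $|s|^{-2}=1+|\rho|^2$. Hence $DD^\dagger=I-\mathbf r\mathbf r^\dagger$ is constant, and $Z=D(0)^{-1}D(t)$ is unitary on $\mathbb R$. By (2.4), $\mathbf c_j^\dagger D(\bar\lambda_j)=0$ at each time, and the direction of $\mathbf c_j$ does not change. So neither $Z$ nor $Z^{-1}$ has a pole in $\mathbb C^-$. Reflection and Liouville's theorem give $Z=I$.

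By (2.4) and (2.5), the data of $\check{\mathbf q}(t)$ now evolve by (2.12) with $f(-\lambda)$ in place of $f(\lambda)$. The preceding estimates apply to $\check{\mathbf q}$, so $\mathbf q\in C^1(\mathbb R;\mathcal X)$. This also proves the first assertion.

Finally, differentiate (2.3) in $t$. The function $Y=M_tM^{-1}$ vanishes at infinity, has jump $if\mathcal J$, and has residues $if(\lambda_j)R_j$ and $if(\bar\lambda_j)R_j^\dagger$. Hence $Y=\langle if(z)/(\lambda-z)\rangle$. Equation (2.1) gives $Y_x=[U,Y]+U_{0,t}$, while (2.8) gives $Y_x=[U,Y]-2[\Pi,\langle f\rangle]$. This is (2.7). ∎

From now on $\mathbf r,\rho,\gamma_j$ denote the data at $t=0$ unless a time is indicated.

## 3 Fractional $n$-soliton solutions

Given nonzero vectors $y_1,\dots,y_n$, there is a unique product $G$ of $n$ factors
$$I-\frac{\lambda_j-\bar\lambda_j}{\lambda-\bar\lambda_j}\,\mathcal P_j\qquad(\mathcal P_j\text{ an orthogonal projection of rank one})$$
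such that $G(\lambda_j)y_j=0$ for all $j$. We call it the Blaschke product with kernel vectors $y_j$. It is unitary on $\mathbb R$, and
$$G=I+\frac{G_1}\lambda+O(\lambda^{-2}),\qquad G_1=-\sum_{j,l}y_j(\mathbf N^{-1})_{jl}\,y_l^\dagger,\qquad \mathbf N_{jl}=\frac{y_j^\dagger y_l}{\lambda_l-\bar\lambda_j}.$$
The matrix $i\mathbf N$ is positive definite. So, for $y_j\in\mathbb C^{1+m}$, the function $\mathcal Q(y)=2i(G_1)_{12}$ is smooth on the compact manifold $(\mathbb{CP}^m)^n$.

For a solution, remove the zeros of $P$ one at a time by such factors on the left. This gives $P=GP^0$, where $(P^0)^{\pm1}-I\in H^2\cap H^\infty(\mathbb C^+)$ and
$$P^{0\dagger}P^0=J:=\begin{pmatrix}1&\mathbf r^\dagger e^{-i\theta}\\ \mathbf re^{i\theta}&I\end{pmatrix}\quad\text{on }\mathbb R .$$
Since $\sup|\mathbf r|<1$, the matrices $(P^0)^{\pm1}$ are bounded uniformly in $\lambda,x,t$. By (2.2), the kernel vectors of $G$ are
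$$y_j=P^0(\lambda_j)u_j,\qquad u_j=\begin{pmatrix}1\\-\gamma_je^{i\theta(\lambda_j)}\end{pmatrix}.$$
Applying the Plemelj formula to $P^0-(P^{0\dagger})^{-1}$, we obtain
$$\mathbf q=\mathcal Q(y)-\frac1\pi\int\big[(P^{0\dagger})^{-1}(J-I)\big]_{12}\,dk. \tag{3.1}$$

If $\mathbf r\equiv0$, then $P^0=I$ and $\mathbf q=\mathcal Q(u)$. This is the $n$-soliton formula of [5]. We call these solutions **multi-solitons** and include the zero solution. They are real analytic in $x$ and decay exponentially. Note that $|e^{i\theta(\lambda_j)}|=e^{-2b_j(x-v_jt)}$, where
$$v_j=-\frac{\operatorname{Im}f(\lambda_j)}{2b_j}=-2^{1+2\epsilon}\big(a_j+2\alpha(3a_j^2-b_j^2)\big)(a_j^2+b_j^2)^\epsilon .$$

### 3.1 Asymptotic resolution

For $v\in[-\infty,\infty]$ and a choice of sign, let $E=\{k:\pm(2v+f'(k))<0\}$. Let $T=\mathrm{diag}(\delta,\Delta)$ satisfy $T^{\pm1}-I\in H^2\cap H^\infty(\mathbb C^+)$ and, on $\mathbb R$,
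$$|\delta|^2=1-1_{E^c}|\mathbf r|^2,\qquad \Delta^\dagger\Delta=I-1_E\,\mathbf r\mathbf r^\dagger .$$

Such a factor exists. Let $C_\pm$ be the orthogonal projections of $L^2$ onto $H^2(\mathbb C^\pm)$. Write the prescribed weight as $I-h$, where $h\in L^2$ and $\|h\|_\infty<1$. Solve $Y=I+C_+(hY)$ by iteration. Then $Y^\dagger(I-h)Y$ is Hermitian and lies in $I+H^1+H^2$, so it equals $I$. Take $T=Y^{-1}=Y^\dagger(I-h)$.

Let $\beta(\lambda)$ be the product of $(\lambda-\lambda_l)/(\lambda-\bar\lambda_l)$ over the indices with $\pm(v_l-v)<0$. Let $\mathcal B$ be the $m\times m$ Blaschke product with kernel vectors $\Delta(\lambda_l)\gamma_l$ at those $\lambda_l$ with $\pm(v_l-v)>0$. Let $\mathbf Q_v^\pm$ be the multi-soliton with eigenvalues $\{\lambda_j:v_j=v\}$ and norming vectors
$$\gamma_j^\pm=\frac{\mathcal B(\lambda_j)\Delta(\lambda_j)\gamma_j}{\beta(\lambda_j)\delta(\lambda_j)}. \tag{3.2}$$
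It is zero unless $v$ is one of the $v_j$.

**Theorem 2.** *For every solution,*
$$\sup_{x\in\mathbb R}\Big|\mathbf q(x,t)-\sum_{v}\mathbf Q_v^\pm(x,t)\Big|\to0\qquad\text{as }t\to\pm\infty .$$
*For a multi-soliton with at least two velocities, the error is $O(e^{-b_*v_*|t|})$. Here $b_*=\min b_j$, and $v_*$ is the least gap between distinct velocities.*

*Proof.* We treat $t\to+\infty$; the other case only reverses signs. By compactness, it suffices to prove convergence along sequences $(x,t)$ with $t\to\infty$ and $x/t\to v\in[-\infty,\infty]$. Fix such a sequence, with its $E$ and $T$.

**Step 1: oscillatory integrals.** Let $h$ be smooth, with compact support in $\{k\ne0:2v+f'(k)>0\}$. On this support, eventually $\theta'\ge ct$ and $|\theta''|\le Ct$. One integration by parts gives
$$\Big|\int he^{i\theta+iuk}dk\Big|\le\frac C{t+u}\qquad(u\ge0).$$
The function $2v+f'$ has finitely many zeros. By Plancherel's theorem and density, $\|C_-(he^{i\theta})\|_2\to0$ for every $h\in L^2$ that vanishes on $E$. In the same way, $\|C_-(he^{-i\theta})\|_2\to0$ if $h$ vanishes off $E$. Also $\int he^{\pm i\theta}dk\to0$ for every $h\in L^1$.

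**Step 2: the radiation.** Put $L=(I+W)T$, where
$$W=\begin{pmatrix}0&1_E\,\delta\,\mathbf r^\dagger\Delta^{-1}e^{-i\theta}\\ 1_{E^c}\,\delta^{-1}\Delta\mathbf r\,e^{i\theta}&0\end{pmatrix}.$$
Direct multiplication, on $E$ and on $E^c$ separately, gives $W^2=0$ and $L^\dagger L=J$. Hence $\mathcal U=L(P^0)^{-1}$ is unitary, and
$$\mathcal U=(I+W)T(P^0)^{-1},\qquad \mathcal U^\dagger=P^0T^{-1}(I-W).$$
Multiplication by an $H^\infty$ function preserves $H^2$. Therefore
$$\|C_-(\mathcal U-I)\|_2+\|C_-(\mathcal U^\dagger-I)\|_2\le C\|C_-W\|_2\to0$$
by Step 1. The second term on the left equals $\|C_+(\mathcal U-I)\|_2$. So $\|\mathcal U-I\|_2\to0$, and thus $\|P^0-L\|_2\to0$.

Now $P^0-T=(P^0-L)+WT$, and $WT\to0$ weakly in $L^2$. Cauchy's formula gives $P^0(\lambda_j)\to T(\lambda_j)$.

In the integral in (3.1) we may replace $P^0$ by $L$, with error $o(1)$, because $\mathbf r\in L^2$. The new integrand is $e^{-i\theta}$ times a fixed $L^1$ function. So the integral tends to zero.

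**Step 3: the solitons.** In $\mathbb{CP}^m$, the distance between $y_j$ and $T(\lambda_j)u_j$ tends to zero. If $v_j<v$, then $y_j\to(1,0)^\top$. If $v_j>v$, then $y_j\to(0,\Delta(\lambda_j)\gamma_j)^\top$. These limits are the kernel vectors of $B=\mathrm{diag}(\beta,\mathcal B)$.

Consider the Blaschke product with these limiting vectors for $v_j\neq v$, and with the vectors $T(\lambda_j)u_j$ for $v_j=v$. It factors as $G^vB$. The kernel vectors of $G^v$ are
$$B(\lambda_j)T(\lambda_j)u_j\ \parallel\ \big(1,-\gamma_j^+e^{i\theta(\lambda_j)}\big)^\top,\qquad v_j=v .$$
Since $B$ is block diagonal and $\mathcal Q$ is uniformly continuous, $\mathcal Q(y)-\mathbf Q_v^+\to0$. For $v'\ne v$, the Blaschke product defining $\mathbf Q_{v'}^+$ tends to a block diagonal one, so $\mathbf Q_{v'}^+\to0$. This proves the first claim.

If $\mathbf r\equiv0$, choose for each $(x,t)$ the soliton velocity $v$ nearest to $x/t$. Then $|x-v_jt|\ge v_*|t|/2$ whenever $v_j\ne v$. So the limits in Step 3 hold with error $O(e^{-b_*v_*|t|})$, and $\mathcal Q$ is Lipschitz. ∎

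### 3.2 Rigidity of the multi-solitons

We use the following theorem of Beurling [21, Ch. VII, §B.5].

> Let $\varphi$ be continuous on the base of a closed rectangle in $\overline{\mathbb C^+}$, the base lying on $\mathbb R$. Suppose that for every large $A$ there is a function $h_A$, continuous on the rectangle and holomorphic inside it, with $|h_A|\le e^A$ there and $|\varphi-h_A|\le C\eta(A)$ on the base. If $\int^\infty A^{-2}\log\eta(A)\,dA=-\infty$ and $\varphi$ vanishes on a set of positive measure, then $\varphi\equiv0$.

With principal powers, put
$$f_\pm(\lambda)=2\lambda^2(1+4\alpha\lambda)(\pm2\lambda)^{2\epsilon}.$$
Then $f_\pm=f$ on the half-line $\pm k>0$, and $f_+=e^{2\pi i\epsilon}f_-$ in $\mathbb C^+$.

**Theorem 3.** *Let $0<\epsilon<1$. For a solution $\mathbf q$ the following are equivalent.*

1. *$\mathbf q$ is a multi-soliton.*
2. *For some $t_1\ne t_2$, the function $\eta(A)=\int_A^\infty\big(|\mathbf q(x,t_1)|+|\mathbf q(x,t_2)|\big)dx$ satisfies*
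$$\int_1^\infty\frac{\log\eta(A)}{A^2}\,dA=-\infty. \tag{3.3}$$
3. *There are a multi-soliton $\hat{\mathbf q}$, a time $t_0$ and a nonempty open interval $\mathcal I$ such that $\mathbf q=\hat{\mathbf q}$ and $\mathbf q_t=\hat{\mathbf q}_t$ on $\mathcal I\times\{t_0\}$.*

*In the third case $\mathbf q\equiv\hat{\mathbf q}$.*

*Condition (3.3) is optimal. If $\eta:[1,\infty)\to(0,1]$ is nonincreasing and the integral in (3.3) is finite, then some solution that is not a multi-soliton satisfies $\int_A^\infty|\mathbf q(x,t)|\,dx\le C_t\,\eta(A)$ for all $t$ and all $A\ge1$.*

*Proof.* Statement 1 clearly implies statements 2 and 3.

**2 implies 1.** At each of the two times, let
$$\mathbf r^A(\lambda)=e^{-2i\lambda A}\,\Psi^-_{21}(A,\lambda).$$
This function is analytic in $\mathbb C^+$ and continuous up to $\mathbb R$, and $|\mathbf r^A|\le Ce^{2A\operatorname{Im}\lambda}$. By (2.1),
$$\partial_x\big(e^{-2ikx}\Psi_{21}^-\big)=-e^{-2ikx}\mathbf q^\dagger\Psi^-_{11}.$$
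Since $|\Psi^-_{11}|\le1$, we get $|\mathbf r-\mathbf r^A|\le\eta(A)$ on $\mathbb R$.

Put $t_*=t_2-t_1$ and
$$\varphi(k)=\mathbf r(k,t_2)-e^{it_*f_+(k+i0)}\,\mathbf r(k,t_1).$$
Replace $\mathbf r$ by $\mathbf r^A$ in this formula. The result is an approximant that satisfies Beurling's hypotheses on every rectangle $[-K,K]\times[0,\frac14]$. By (2.12), $\varphi=0$ for $k>0$. Hence $\varphi\equiv0$.

For $k<0$ this says
$$\big(e^{it_*f(k)}-e^{it_*e^{2\pi i\epsilon}f(k)}\big)\,\mathbf r(k,t_1)=0 .$$
Since $e^{2\pi i\epsilon}\ne1$, the first factor has only countably many zeros. So $\mathbf r(k,t_1)=0$ for $k<0$. A second application of Beurling's theorem gives $\mathbf r\equiv0$.

**3 implies 1.** Work at time $t_0$, and mark the objects belonging to $\hat{\mathbf q}$ with a hat. Then $\hat M$ is rational and $\hat{\mathcal J}=0$. Let $Y$ be the difference of the matrices $\langle f(z)/(\lambda-z)\rangle$ formed from $\mathbf q$ and from $\hat{\mathbf q}$. By (2.7) and (2.8), each of these matrices solves
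$$X_x=[U,X]-iU_{0,t}$$
with its own potential. On $\mathcal I$ the coefficients agree. So both $Y$ and $R-\hat R$ solve $X_x=[U,X]$ there.

The jumps of $Y$ and $R-\hat R$ are $f\mathcal J$ and $\mathcal J$, and both lie in $\mathcal W$. Hence $Y$ and $R-\hat R$ are bounded away from the poles and have continuous boundary values. The function
$$Z_\pm=Y-f_\pm(R-\hat R)$$
has no jump on the half-line $\pm k>0$. For large $K$ it is therefore analytic and polynomially bounded in $\{\pm\operatorname{Re}\lambda>0,\ |\lambda|>K\}$. It extends continuously to the imaginary axis.

On $\mathcal I$, the matrix $X=\hat M^{-1}Z_\pm\hat M$ solves $X_x=-2i\lambda[\Pi,X]$. Its off-diagonal blocks are thus of the form $c_{12}(\lambda)e^{-2i\lambda x}$ and $c_{21}(\lambda)e^{2i\lambda x}$. Choose $x_0$ and $\varsigma>0$ with $x_0\pm\varsigma\in\mathcal I$. The polynomial bounds at these two points show that, at $x_0$, both blocks are
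$$O\big(|\lambda|^Ne^{-2\varsigma|\operatorname{Im}\lambda|}\big).$$
A polynomially bounded analytic function in a half-plane vanishes if it decays exponentially along the boundary, because its logarithmic integral diverges. So both blocks are zero.

On the imaginary axis, $Z_+-Z_-=(f_--f_+)(R-\hat R)$ with $f_+\ne f_-$. Also $\hat M^{-1}\hat R\hat M=\Pi$. Hence $\hat M^{-1}R\hat M$ is block diagonal there, at $x=x_0$ and for large $|\lambda|$. It is idempotent and tends to $\Pi$, so it equals $\Pi$ for large $|\lambda|$.

By analytic continuation, $R(x_0,\cdot)=\hat R(x_0,\cdot)$ in both half-planes. Thus $\mathcal J(x_0,\cdot)=0$, and (2.6) gives $\rho\equiv0$. The two multi-solitons agree on $\mathcal I$, hence for all $x$ by analyticity, and for all $t$ by Theorem 1.

**Optimality.** We use the classical construction of a non-quasianalytic bump function. For $y\ge1$ let
$$\mathsf n(y)=\big\lfloor\sqrt y-\log\eta(5y)\big\rfloor,\qquad \mu_l=\inf\{y\ge1:\mathsf n(y)\ge l\}.$$
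Then $\sum_l\mu_l^{-1}=\int_1^\infty\mathsf n(y)y^{-2}dy<\infty$. Let $\chi$ be the infinite convolution of the functions $\mu_l1_{[0,1/\mu_l]}$, translated to have support in $[2,\infty)$. It is nonzero, smooth and compactly supported, and $\|\chi^{(l)}\|_1\le2^l\mu_1\cdots\mu_l$.

On the support of $\chi$, Cauchy's estimates give $|\partial_k^le^{itf}|\le C_t\,l!$. Also $l!\le C\mu_1\cdots\mu_l$, since $l/\mu_l\to0$. As the $\mu_l$ are nondecreasing, Leibniz's rule gives
$$\|\partial_k^l(\chi e^{itf})\|_1\le C_t\,3^l\mu_1\cdots\mu_l .$$
Take the solution with $\rho=(\chi,0,\dots,0)^\top$ and no eigenvalues. Integrating by parts $\mathsf n(y/9)$ times in (2.9) gives $|\Omega(y,t)|\le C_t3^{-\mathsf n(y/9)}$. By (2.11), $|\mathbf q(x,t)|\le C_t\,\eta(x)e^{-\sqrt{2x}/3}$ for large $x$. The claim follows. ∎

By reflection, the left half-line may be used in statement 2. Both rigidity implications fail for $\epsilon=0$. In that case the data $\rho=(e^{-k^4},0,\dots,0)^\top$ give exponential decay on the right at all times, by shifting the contour in (2.9). Also, any small smooth compactly supported initial value satisfies statement 3 with $\hat{\mathbf q}=0$, since the equation is then local.

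### 3.3 Algebraic tails

The next theorem shows how localization is lost when radiation is present.

**Theorem 4.** *Let $0<\epsilon<1$, and let $\mathbf q(\cdot,0)$ be a regular Schwartz function. Suppose that $\rho(k)=\rho_\ell k^\ell+O(k^{\ell+1})$ near $0$, with $\ell\ge0$ and $\rho_\ell\ne0$. Then, for fixed $t\ne0$,*
$$\mathbf q(x,t)^\dagger=-\frac{i^{\ell+1}C_\ell\,t\,\rho_\ell}{x^{3+2\epsilon+\ell}}+O(x^{-4-2\epsilon-\ell})\quad(x\to+\infty),\qquad C_\ell=\frac{\Gamma(3+2\epsilon+\ell)\sin\pi\epsilon}{2^{\ell+1}\pi}.$$
*Moreover $|\mathbf q(x,t)|\sim C_\ell|t||\rho_\ell|\,|x|^{-3-2\epsilon-\ell}$ at both ends of the line. If in addition $e^{c|x|}\mathbf q(x,0)\in L^1$ for some $c>0$, then such an $\ell$ exists unless $\mathbf q$ is a multi-soliton.*

*Proof.* The function $\rho$ is Schwartz. Away from $k=0$, the product $\rho e^{itf}$ is smooth and decreases rapidly with all derivatives. Near $0$,
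$$\rho e^{itf}=\rho+i\,2^{1+2\epsilon}t\rho_\ell\,k^\ell|k|^{2+2\epsilon}+e(k),\qquad |e^{(l)}(k)|\le C_l|k|^{\ell+3+2\epsilon-l}.$$
The part of $e$ with $|k|\approx2^{-j}$ contributes $O\big(2^{-j(\ell+4+2\epsilon)}(1+2^{-j}y)^{-N}\big)$ to $\Omega(y)$, for every $N$. The sum over $j$ is $O(y^{-\ell-4-2\epsilon})$.

For $y>0$ we have, in the sense of distributions,
$$\frac1{2\pi}\int k^\ell|k|^{2+2\epsilon}e^{iky}dk=\frac{i^\ell\,\Gamma(3+2\epsilon+\ell)\sin\pi\epsilon}{\pi\,y^{3+2\epsilon+\ell}} .$$
A smooth cutoff at the origin changes this by a rapidly decreasing function. The eigenvalues contribute exponentially small terms. Estimate (2.11) now gives the expansion as $x\to+\infty$.

For $x\to-\infty$, apply this result to $\check{\mathbf q}$, which solves the equation with $-\alpha$, and use (2.5). Finally, exponential decay makes $\rho$ analytic near $\mathbb R$. It then has finite order at $0$ or vanishes identically. ∎

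Among exponentially localized initial pulses, therefore, only the multi-solitons have the rapid decay at all times that is assumed in [5].

### 3.4 Nondegenerate fractional solitons

A **solitary wave** is a solution of the form $\mathbf q(x,t)=\mathbf Q(x-ct)e^{-it\mathbf K}$, with $c\in\mathbb R$ and $\mathbf K$ a Hermitian $m\times m$ matrix. For $\epsilon=0$ the next lemma follows by counting the roots of a real polynomial. That count is not available for $\epsilon>0$.

**Lemma 1.** *For real $c$ and $\omega$, the equation $f(\lambda)+2c\lambda=\omega$ has at most one root in $\mathbb C^+$.*

*Proof.* Put $\kappa=2\lambda$, $r=|\kappa|$ and $\tau=2+2\epsilon\ge2$. A root $\kappa$ and its conjugate are zeros of the real polynomial
$$r^{\tau-2}\big(\alpha z^3+\tfrac12z^2\big)+cz-\omega .$$
So there is at most one root in $\mathbb C^+$ of each modulus. If $\alpha=0$, the product of the zeros gives $r^\tau=-2\omega$, and we are done.

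Otherwise put $B=1/(2\alpha)$ and $w=\omega/\alpha$. The third zero is $wr^{-\tau}$, and Vieta's formulas give
$$|B+wr^{-\tau}|=2|\operatorname{Re}\kappa|<2r,\qquad c/\alpha=r^\tau-Bwr^{-2}-w^2r^{-\tau-2}.$$
Suppose there are two roots, of moduli $r_0e^{\pm u}$ with $u>0$. Put $\sigma=wr_0^{-\tau}$. Averaging the two inequalities gives $|B+\sigma\cosh\tau u|<2r_0\cosh u$. Subtracting the two equations gives
$$(r_0^2+\sigma^2\cosh2u)\sinh\tau u+\sigma(B+\sigma\cosh\tau u)\sinh2u=0 .$$
This is impossible if $\sigma=0$. If $\sigma\neq0$, use $\sinh\tau u\ge\sinh2u$ and $\cosh2u\ge\cosh^2u$. The left side is then strictly larger than $(r_0-|\sigma|\cosh u)^2\sinh2u\ge0$, a contradiction. ∎

**Theorem 5.** *A solution is a solitary wave of speed $c$ if and only if it is a multi-soliton with $v_1=\dots=v_n=c$ and mutually orthogonal $\gamma_1,\dots,\gamma_n$. In particular $n\le m$.*

*Proof.* The potential $\mathbf Q(x-ct)e^{-it\mathbf K}$ has data $e^{-2ikct}e^{it\mathbf K}\mathbf r$ and $e^{-2i\lambda_jct}e^{it\mathbf K}\gamma_j$. By Theorem 1, it is a solution exactly when
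$$\mathbf K\,\mathbf r(k)=(f(k)+2ck)\,\mathbf r(k),\qquad \mathbf K\gamma_j=\omega_j\gamma_j,\quad\omega_j=f(\lambda_j)+2c\lambda_j .$$
The function $f(k)+2ck$ takes each value on a null set, so $\mathbf r\equiv0$. Each $\omega_j$ is real, which means $v_j=c$. By Lemma 1 the $\omega_j$ are distinct, so the $\gamma_j$ are orthogonal. Conversely, for such data the second relation defines a Hermitian $\mathbf K$. ∎

For $m=2$, the solitary waves are thus the single solitons and the nondegenerate solitons of [5], up to a constant unitary rotation. We now determine the shape of the latter.

Take $n=2$, with $\gamma_1$ and $\gamma_2$ along the first and second coordinate axes. A *hump* of $q_1$ is a local maximum of $|q_1(\cdot,t)|$. The results for $q_2$ follow by exchanging the indices. Put
$$\nu=\frac{b_2}{b_1},\qquad \varrho=\Big|\frac{\lambda_1-\lambda_2}{\lambda_1-\bar\lambda_2}\Big|,\qquad h_0=1-\nu\frac{1-\varrho}{1+\varrho},\qquad h_1=1-\nu\frac{1+\varrho}{1-\varrho}.$$
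The separation of the two modes is measured by
$$z_0=\frac12\log\frac{\varrho}{|\gamma_1|^2}-\frac1{2\nu}\log\frac{\varrho}{|\gamma_2|^2}.$$
Define also
$$h(\xi)=1-\frac{\nu(1-\varrho^2)}{1+\varrho^2+2\varrho\cosh2\xi},\qquad \zeta(\xi)=\frac\xi\nu+\frac12\log\frac{\varrho e^\xi+e^{-\xi}}{e^\xi+\varrho e^{-\xi}},\qquad p(\xi)=\frac{\nu h'(\xi)}{2h(\xi)^2},$$
$$\mathfrak g(h)=(1+2h_0+2h_1+h_0h_1)h^2-2(h_0+h_1+2h_0h_1)h+3h_0h_1 .$$

**Theorem 6.** *The component $q_1$ has at most two humps. More precisely:*

1. *It has a zero if and only if $a_1=a_2$ and $b_1<b_2$, that is, $h_0=0$. It then has two humps.*
2. *If $h_0>0$ and $\mathfrak g(h_0)\ge0$, it has one hump for every $z_0$.*
3. *If $h_0>0$ and $\mathfrak g(h_0)<0$, there is a unique $\xi_*>0$ with $\mathfrak g(h(\xi_*))=0$. There are two humps if*
$$\tanh\big(|z_0|+\zeta(\xi_*)\big)<p(\xi_*),$$
*and one hump otherwise.*

*Two humps have equal heights if and only if $z_0=0$. In that case the profile is symmetric.*

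*Proof.* We may take $t=0$. Put $X=|\gamma_1|^2e^{-4b_1x}$, $Y=|\gamma_2|^2e^{-4b_2x}$ and $\mu=(\lambda_1-\lambda_2)/(\lambda_1-\bar\lambda_2)$.

Build $G$ by applying the factor for $\lambda_2$ first. This factor does not contribute to $q_1$. Evaluated at $\lambda_1$, it sends $u_1$ to a vector whose first entry is $(\mu+Y)/(1+Y)$ and whose second entry has modulus $\sqrt X$. The squared length of this vector is $X+w$, where $w=(\varrho^2+Y)/(1+Y)$. Hence
$$|q_1|=4b_1\frac{|\mu+Y|}{1+Y}\,\frac{\sqrt X}{X+w}.$$
Set $Y=\varrho e^{-2\xi}$ and use $|1-\mu|^2=\nu(1-\varrho^2)$. The formula becomes
$$|q_1|=2b_1\sqrt{h(\xi)}\,\operatorname{sech}z,\qquad z=\tfrac12\log\frac wX=z_0+\zeta(\xi),\qquad \zeta'=\frac h\nu. \tag{3.4}$$
The function $h$ is even and increases from $h_0$ to $1$ on $[0,\infty)$. The functions $\zeta$ and $p$ are odd.

We have $\varrho\ge|b_1-b_2|/(b_1+b_2)$, with equality exactly when $a_1=a_2$. It follows that
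$$h_1\le0\le h_0<1,$$
and that $h_0=0$ exactly when $a_1=a_2$ and $b_1<b_2$.

Where $h>0$, use $z$ as the variable. Then $p=\partial_z\log\sqrt h$ and $\partial_z\log|q_1|=p-\tanh z$. Differentiating $h$ gives
$$p^2=\frac{(1-h)^2(h-h_0)(h-h_1)}{h^4}.$$
Since $h_z=2hp$, we obtain
$$p_z+p^2-1=\frac{d}{dh}(hp^2)-1=-\frac{\mathfrak g(h)}{h^4}.$$
The function $\Xi=\sqrt h\,(p\cosh z-\sinh z)$ has the sign of $\partial_x|q_1|$, and
$$\Xi_z=-h^{-7/2}\,\mathfrak g(h)\cosh z. \tag{3.5}$$
The polynomial $\mathfrak g$ has degree at most two, with $\mathfrak g(0)=3h_0h_1\le0$ and $\mathfrak g(1)=1$. So it has at most one zero in $(0,1)$, and there it changes sign from negative to positive.

If $h_0=0$, then $h_1<0$ and $\mathfrak g>0$ on $(0,1]$. By (3.5), $\Xi$ is strictly decreasing on each side of the zero of $q_1$ at $\xi=0$. There is exactly one hump on each side.

If $h_0>0$, then $\Xi\to\pm\infty$ as $\xi\to\mp\infty$. In case 2, $\Xi$ is strictly decreasing, which gives one hump. In case 3, $\Xi$ decreases, increases and decreases again, with turning points $\pm\xi_*$. There are two humps if $\Xi(-\xi_*)<0<\Xi(\xi_*)$, and one otherwise. This is the stated inequality.

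Finally, (3.4) is even in $\xi$ when $z_0=0$. If $z_0>0$, then $|q_1|(-\xi)>|q_1|(\xi)$ for all $\xi>0$, so the left hump is strictly higher. The case $z_0<0$ is the mirror image. ∎

The symmetric example of [5] has $\lambda_1=\frac58i$, $\lambda_2=-\frac12+\frac38i$ and $|\gamma_1|=|\gamma_2|$. Here $\varrho=\frac12$, so Theorem 6 gives the exact value $|\gamma_1|=1/\sqrt2$. The value found numerically in [5], $\frac{99}{140}-\frac1{27800}$, is an approximation of this number.

It is also stated in [5] that the nondegenerate soliton has zeros only when $\alpha=0$. For $\epsilon>0$ this needs correction. Let $\alpha>0$ and let $a>0$ be small. The function
$$b\mapsto(a+6\alpha a^2-2\alpha b^2)(a^2+b^2)^\epsilon$$
first increases and then tends to $-\infty$. So two eigenvalues with the same real part can have the same velocity, and part 1 of Theorem 6 applies.

## 4 Conclusion

We have solved the Cauchy problem for the $m$-component fcHirota equation with regular data, and extended the two-soliton asymptotics of [5] to every such solution. For $0<\epsilon<1$, the branch point of the dispersion relation makes the multi-solitons rigid. They are the only solutions satisfying the optimal two-time decay condition (3.3), and all other exponentially localized pulses develop algebraic tails. The solitary waves are exactly the nondegenerate solitons, and their two-mode shapes are given by explicit conditions.

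Three questions are not settled here. We have excluded multiple eigenvalues and spectral singularities. Theorem 2 gives no rate when radiation is present. We also do not know whether each component of a nondegenerate soliton with $n\ge3$ eigenvalues has at most $n$ humps.
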